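\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{noname}[thm]{}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Dual}{\mathbb{D}_S}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathfrak{R}}
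\newcommand{\hm}{\mathsf{h}}
\newcommand{\DA}{\mathrm{DA}_{\textup{\'et}}}
\newcommand{\DAc}{\mathrm{DA}^{\mathrm{cons}}_{\textup{\'et}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\iHom}{\underline{Hom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}

\title[The kernel of the motivic nearby cycles functor]{Local monodromy and universal local acyclicity from the kernel of the motivic nearby cycles functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems in Preis's thesis on Ayoub's motivic nearby cycles functor. Inertia acts quasi-unipotently on the cohomology of sheaves that come from motives. A constructible \'etale motive over an excellent strictly henselian trait is universally locally acyclic exactly when it has no vanishing cycles. With rational coefficients, unipotent nearby cycles are a direct summand of total nearby cycles. All three proofs rest on one computation of the algebra that represents nearby cycles. The criterion for local acyclicity is obtained for every coefficient ring.
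\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Overview}
Let $\DA(X,\Lambda)$ be the category of \'etale motives over a scheme $X$ with coefficients in a ring $\Lambda$. Suppose that $f\colon X\to S$ is of finite type over a strictly henselian trait, with generic fiber $j\colon X_\eta\to X$ and special fiber $i\colon X_\sigma\to X$. Ayoub \cite{Ayo07,Ayo14} attached to $f$ the unipotent and the total nearby cycles functors
\[
\Upsilon_f,\ \Psi_f\colon \DA(X_\eta,\Lambda)\longrightarrow \DA(X_\sigma,\Lambda).
\]
Preis \cite{Pre23} proved three theorems with and about these functors. The purpose of this note is to simplify their proofs, above all that of Theorem B. We keep his lettering.

The first theorem extends Grothendieck's local monodromy theorem (see \cite[\S1]{Ill94}) from constant coefficients to the $\ell$-adic realizations $\R_\ell M$ of motives.

\begin{ThmA}[\ref{cor:monodromy}]
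Let $K$ be the fraction field of an excellent henselian discrete valuation ring, $Y$ a separated $K$-scheme of finite type and $M\in\DAc(Y,\Q)$. There are an open subgroup $H$ of the inertia group and an integer $m\geq1$ with the following property. Let $\ell$ be a prime other than the residue characteristic, and let $\cF$ be $\R_\ell M$ or one of its perverse cohomology sheaves. Then $(\lambda-1)^m$ is zero on $H^*(Y_{\bar K},\cF)$ and on $H^*_c(Y_{\bar K},\cF)$ for all $\lambda\in H$.
\end{ThmA}

Lu and Zheng \cite{LZ22} characterized universal local acyclicity of \'etale sheaves as dualizability in a bicategory of cohomological correspondences. For motives this serves as the definition. Jin and Yang \cite{JY} showed that local acyclicity forces the tame vanishing cycles of a motive to be zero, and left the converse open. For total nearby cycles, Preis proved the following when $\Lambda$ is noetherian and flat over $\Z$.

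\begin{ThmB}[\ref{thm:ULA}]
Let $S$ be an excellent strictly henselian trait, $f\colon X\to S$ of finite type, $\Lambda$ any ring and $M\in\DAc(X,\Lambda)$. The canonical map $\alpha_M\colon i^*M\to\Psi_f(j^*M)$ is an equivalence if and only if $M$ is universally locally acyclic with respect to $f$.
\end{ThmB}

The third theorem compares the two functors. It is proved in \cite{Pre23} for excellent $S$ and constructible motives.

\begin{ThmC}[\ref{thm:summand}]
If $\Lambda$ is a $\Q$-algebra, the natural transformation $\Upsilon_f\to\Psi_f$ has a retraction.
\end{ThmC}

Our method is as follows. One has $\Psi_f=i^*j_*(-\otimes\cU)$ for a commutative algebra $\cU$ over $\eta$, which we call the \emph{kernel}. Once the residue characteristic is inverted, there is a cofiber sequence
\[
\cB\longrightarrow\cU\longrightarrow\cU\otimes\Q(-1),
\]
where $\cB$ is the algebra of locally constant functions on the Galois group. It follows that the unit can be built from $\cU$ and $\cU(-1)$ by shifts and colimits. Now if $\alpha_M$ is invertible, Ayoub's K\"unneth formula says that
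\[
j_*N\boxtimes M\longrightarrow j_*(N\boxtimes j^*M)
\]
is invertible whenever $N$ is a tensor multiple of $\cU$. Hence it is invertible for all $N$, and Theorem B reduces to the K\"unneth formula over a field. Theorems A and C come from the same computation of $\cU$.

For comparison, the proof of Theorem B in \cite[\S3.3]{Pre23} has two cases. Torsion coefficients are reduced by rigidity to the theorem of Lu and Zheng. For rational coefficients a duality datum is glued from the two fibers. This takes Theorem C, the compatibility of $\Upsilon$, $\Psi$ and the monodromy triangle with Verdier duality, and a long series of diagram verifications. Theorem C in turn uses a comparison with the logarithm motive of Huber and Kings. Theorem A uses that comparison, the comparison of motivic with $\ell$-adic nearby cycles, and Ayoub's formula for the action of tame inertia. None of these steps occurs below. Besides the foundations of \'etale motives and their realizations, we quote three properties of $\Psi$ due to Ayoub (Theorem \ref{thm:Ayoub}), the K\"unneth formula over a field, and the formal criterion for dualizability. All of these are inputs to \cite{Pre23} as well.

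Several ideas are borrowed. The description of nearby cycles by a kernel goes back to Ayoub; see \cite[\S2.2]{Pha26} for the tame case. The role of the bar construction and of the square-zero structure on the rational motive of $\Gm$ is explained in \cite{BGV} and \cite[\S3]{CHS}. A monodromy operator from an integral object to its rational Tate twist appears, for Berkovich motives, in \cite[\S11]{Sch}. The passage from $\cU$ to the unit imitates the classical computation of $i^*j_*$ as the inertia cohomology of nearby cycles. Arguments that follow \cite{JY} or \cite{Pre23} are marked where they occur.

\subsection*{Leitfaden}
Section 1 computes the kernel and proves Theorem C. Section 2 proves Theorem A, and Section 3 proves Theorem B. The three proofs are independent of each other. For Theorem B one needs only \S\S1.1--1.3 and Section 3.

\subsection*{Notations and conventions}
Rings are commutative. We fix the spectrum $S$ of an excellent strictly henselian discrete valuation ring, with uniformizer $\pi$, generic point $\eta=\Spec K$ and closed point $\sigma$ of characteristic exponent $p$. Let $\bar K$ be a separable closure of $K$ and $G=\Gal(\bar K/K)$. The wild inertia group $P\subset G$ is a pro-$p$-group, and $\Gamma=G/P\simeq\prod_{\ell\neq p}\Z_\ell$.

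Apart from base changes to $\bar K$, schemes are of finite type over $S$. Products and exterior products are taken over $S$. Base changes of $\sigma\to S$ and $\eta\to S$ are denoted by $i$ and $j$. We write $\cD(X)$ for the stable $\infty$-category $\DA(X,\Lambda)$ and $E_\Q$ for $E\otimes_\Z\Q$. For $N\in\cD(X_\eta)$ and $E\in\cD(\eta)$ we abbreviate $N\otimes f_\eta^*E$ to $N\otimes E$.

\section{\'Etale motives and the kernel of the nearby cycles functor}

We first list the results that we quote and recall Ayoub's construction. We then compute the kernel (Proposition \ref{prop:kernel}) and show that it generates the unit (Corollary \ref{cor:generation}).

\subsection{\'Etale motives}

\begin{noname}\label{no:facts}
We use the six functors freely, including localization, base change, the projection formula and relative purity. As in \cite{Pre23}, we identify \'etale motives with the $h$-motives of \cite{CD16}. The constructible motives in $\cD(X)$ form the thick subcategory generated by the objects $u_\#\one(n)=u_!u^!\one(n)$ with $u$ smooth and $n\in\Z$. For $w\colon W\to\eta$ let $\hm(W)=w_*\one$, a commutative algebra in $\cD(\eta)$. We need the following facts.
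\begin{enumerate}
\item[(D1)] For every morphism $u$, the functor $u_*$ preserves small colimits, and $u_*$ and $u_!$ preserve constructibility \cite[5.5.10, 6.2.14]{CD16}.
\item[(D2)] Over a $\sigma$-scheme, $p$ acts invertibly on all motives, and constructible motives are compact \cite[\S A.3, 5.2.4]{CD16}.
\item[(D3)] The unit section splits $\hm(\Gm)$ as $\one\oplus\one(-1)[-1]$, and the $k$-th power map of $\Gm$ acts by $k$ on the second summand. The transposition of $\one(1)\otimes\one(1)$ is the identity. See \cite[Lectures 4 and 15]{MVW}.
\item[(D4)] Let $u\colon Z\to Y$ be a morphism and $W$ a scheme, all of finite type over a field. For $N\in\cD(Z)$ and $M\in\cD(W)$, the K\"unneth map $u_*N\boxtimes M\to(u\times1)_*(N\boxtimes M)$, formed over that field, is an equivalence \cite[3.1.12]{Cis21}.
\end{enumerate}
The reference for (D4) concerns separated schemes and constructible motives. Mayer--Vietoris and (D1) remove these restrictions, and (D1) also reduces any coefficient ring to $\Z$.
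\end{noname}

\subsection{Nearby cycles functors}

\begin{construction}\label{con:Psi}
Fix a splitting of $G\to\Gamma$, and let $\Xi$ be the poset of finite extensions of $K$ inside the fixed field of its image. Their degrees are powers of $p$. Let $\N'$ be the set of positive integers prime to $p$, ordered by divisibility, and choose compatible roots $\pi^{1/n}$ for $n\in\N'$. The fields $L(\pi^{1/n})$, for $(L,n)\in\Xi\times\N'$, form a filtered system with union $\bar K$. Put $\eta_{L,n}=\Spec L(\pi^{1/n})$ and consider the cospans of $\eta$-schemes
\begin{equation}\label{eq:cospan}
\eta_{L,n}\xrightarrow{\ \pi^{1/n}\ }\Gm\xleftarrow{\ 1\ }\eta .
\end{equation}
For $L\subset L'$, the cospan of $(L',kn)$ maps to that of $(L,n)$, by the $k$-th power map on $\Gm$. The cobar construction of \eqref{eq:cospan} is the cosimplicial scheme $[r]\mapsto\eta_{L,n}\times\Gm^r$ whose inner cofaces are diagonals and whose outer cofaces insert $\pi^{1/n}$ and $1$. We obtain smooth schemes $\theta_a\colon T_a\to\eta$, depending contravariantly on $a$ in the sifted category $I=\Xi\times\N'\times\Delta^{\mathrm{op}}$.

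For $f\colon X\to S$ write $\chi=i^*j_*\colon\cD(X_\eta)\to\cD(X_\sigma)$, and denote the base change of $\theta_a$ to $X_\eta$ again by $\theta_a$. The total nearby cycles functor is
\[
\Psi_f(N)=\colim_{a\in I}\ \chi(\theta_{a*}\theta_a^*N).
\]
This is the definition of \cite[\S10]{Ayo14} and \cite[\S1.4]{Pre23}, where the colimit is written $p_\#$. The colimit over $\{K\}\times\{1\}\times\Delta^{\mathrm{op}}$ is $\Upsilon_f(N)$. For $M\in\cD(X)$, the units of adjunction define $\alpha_M\colon i^*M\to\chi(j^*M)\to\Psi_f(j^*M)$.

Let $g\colon Y\to S$ be a second morphism, $N\in\cD(Y_\eta)$ and $N'\in\cD(X_\eta)$. There is a map $j_*N\boxtimes j_*N'\to j_*(N\boxtimes N')$ adjoint to the identity on the generic fiber. Applying $i^*$ gives
\[
c\colon\chi(N)\boxtimes\chi(N')\longrightarrow\chi(N\boxtimes N').
\]
Combine $c$ with the lax monoidal structure of $\theta_{a*}\theta_a^*$ and pass to the sifted colimit. The result is the K\"unneth map
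\[
\mu\colon\Psi_g(N)\boxtimes\Psi_f(N')\longrightarrow\Psi_{g\times f}(N\boxtimes N').
\]
\end{construction}

\begin{thm}[Ayoub]\label{thm:Ayoub}
Assume that $p$ is invertible in $\Lambda$.
\begin{enumerate}
\item The map $\alpha_\one\colon\one\to\Psi_{\id}(\one)$ is an equivalence.
\item The functor $\Psi_f$ preserves constructibility.
\item The map $\mu$ is an equivalence for all $N$ and $N'$.
\end{enumerate}
\end{thm}

\begin{proof}
For quasi-projective schemes see \cite{Ayo14}: (1) is 10.18, (2) is 10.9 together with 10.13, and (3) is 10.19. The assertions are Zariski local.
\end{proof}

\subsection{The kernel}

\begin{noname}
Define $\cU=\colim_{a\in I}\hm(T_a)$. Since $I$ is sifted, this is a commutative algebra in $\cD(\eta)$. Let $\cU_{L,n}$ be the colimit over $\{L\}\times\{n\}\times\Delta^{\mathrm{op}}$, so that $\cU=\colim\cU_{L,n}$.
\end{noname}

\begin{lem}\label{lem:kernel}
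There are natural equivalences $\Psi_f(N)\simeq\chi(N\otimes\cU)$ and $\Upsilon_f(N)\simeq\chi(N\otimes\cU_{K,1})$. Under them, $\chi\to\Upsilon_f\to\Psi_f$ is induced by $\one\to\cU_{K,1}\to\cU$, and $\mu$ is $c$ followed by the multiplication of $\cU$.
\end{lem}

\begin{proof}
The canonical map $N\otimes\hm(T_a)\to\theta_{a*}\theta_a^*N$ is natural in $a$ and is a transformation of lax monoidal functors of $N$. Its target is $\iHom(\theta_{a\#}\one,N)$. The motive $\theta_{a\#}\one$ is dualizable, because $T_a$ is the product of a finite \'etale scheme and a split torus. So the map is an equivalence. Now pass to the colimit, with which $\chi$ commutes by (D1).
\end{proof}

\begin{noname}\label{no:bar}
Put $A=\hm(\Gm)$. By the equivalence just used, $\hm(\eta_{L,n}\times\Gm^r)=\hm(\eta_{L,n})\otimes A^{\otimes r}$. Thus $\hm$ carries the cobar construction of \eqref{eq:cospan} to the two-sided bar construction of $\hm(\eta_{L,n})\leftarrow A\to\one$, whose colimit is the pushout of commutative algebras. Pushouts commute with filtered colimits, so
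\begin{equation}\label{eq:pushout}
\cU_{L,n}=\hm(\eta_{L,n})\otimes_A\one,\qquad \cU=\cB\otimes_{A_\infty}\one .
\end{equation}
Here $\cB=\colim\hm(\eta_{L,n})$, and $A_\infty=\colim_{\N'}A$ is formed along the power maps.

The algebra $\cB$ comes from a Galois module. Let $\iota^*$ be the canonical functor from the derived category of discrete $\Lambda[G]$-modules, that is, of sheaves on the small \'etale site of $\eta$, to $\cD(\eta)$. It is symmetric monoidal and preserves colimits. Write $C(-)$ for locally constant functions with values in $\Lambda$. For a finite extension $F\subset\bar K$ of $K$ we have $\hm(\Spec F)=\iota^*C(G/\Gal(\bar K/F))$, and therefore
\[
\cB=\iota^*C(G).
\]
Let $Q\subset G$ be a closed subgroup whose finite quotients have orders invertible in $\Lambda$. Averaging over right translation by $Q$ is then a $G$-equivariant, $C(G/Q)$-linear retraction of $C(G/Q)\subset C(G)$.
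\end{noname}

\begin{prop}\label{prop:kernel}
If $p$ is invertible in $\Lambda$, there is a cofiber sequence
\[
\cB\longrightarrow\cU\longrightarrow\cU_\Q(-1).
\]
\end{prop}

\begin{proof}
Let $\mathfrak a$ be the fiber of the augmentation $A_\infty\to\one$. By (D3), its underlying object arises from $\one(-1)[-1]$ by inverting all $k\in\N'$. As $p$ is already invertible, this object is $V=\one_\Q(-1)[-1]$. In particular $\mathfrak a=\mathfrak a_\Q$ is also the augmentation ideal of $(A_\infty)_\Q$.

The transposition of $V\otimes V$ is $-1$ by (D3), so $\Sym^rV=0$ for $r\geq2$. Consider any augmented commutative $\one_\Q$-algebra whose augmentation ideal has underlying object $V$. The map to it from the free commutative $\one_\Q$-algebra $\Sym V$ is then an equivalence of augmented algebras. This applies both to $(A_\infty)_\Q$ and to the trivial square-zero extension $\one_\Q\oplus V$, so these two are equivalent. Hence, as an $A_\infty$-module, $\mathfrak a$ is $V$ with $A_\infty$ acting through the augmentation.

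Apply $\cB\otimes_{A_\infty}-$ to $\mathfrak a\to A_\infty\to\one$. By \eqref{eq:pushout} we get a cofiber sequence $\cU\otimes V\to\cB\to\cU$, and it remains to rotate it.
\end{proof}

\begin{cor}\label{cor:generation}
Assume that $p$ is invertible in $\Lambda$. A full stable subcategory of $\cD(\eta)$ that is closed under colimits and contains $\cU$ and $\cU(-1)$ also contains $\one$.
\end{cor}

\begin{proof}
Such a subcategory is closed under rationalization and under retracts. By Proposition \ref{prop:kernel} it contains $\cB$, and hence $\cB_\Q$. Averaging over $P$ shows that it contains $\iota^*C(\Gamma)$. Averaging over $G$ with rational coefficients shows that it contains $\one_\Q$.

Let $\gamma$ be a topological generator of $\Gamma$, and let $\Gamma_n$ be the quotient of order $n\in\N'$. The sequence
\[
0\to\Lambda\to C(\Gamma_n)\xrightarrow{\gamma-1}C(\Gamma_n)\xrightarrow{\ \sum\ }\Lambda\to0
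\]
is exact. Passing from $n$ to $kn$ acts by $1$ on the first $\Lambda$ and by $k$ on the last. In the colimit we obtain an exact sequence of $G$-modules
\[
0\to\Lambda\to C(\Gamma)\to C(\Gamma)\to\Lambda_\Q\to0 .
\]
The functor $\iota^*$ sends the last three terms into the subcategory, and therefore also the first.
\end{proof}

\subsection{The kernel with rational coefficients}

\begin{thm}\label{thm:summand}
Let $\Lambda$ be a $\Q$-algebra. For every $(L,n)$ the map $\cU_{L,n}\to\cU$ has a retraction in $\cD(\eta)$. In particular $\Upsilon_f\to\Psi_f$ has a retraction.
\end{thm}

\begin{proof}
By (D3) all transition maps in the colimit defining $A_\infty$ are equivalences. Hence \eqref{eq:pushout} gives $\cU\simeq\cB\otimes_{\hm(\eta_{L,n})}\cU_{L,n}$. Averaging over $\Gal(\bar K/L(\pi^{1/n}))$ is an $\hm(\eta_{L,n})$-linear retraction of $\hm(\eta_{L,n})\to\cB$. Tensor it with $\cU_{L,n}$. The last assertion follows from Lemma \ref{lem:kernel}.
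\end{proof}

\begin{remark}
This proof does not use that $S$ is excellent. If it is, and $N$ is constructible, then $\Psi_f(N)$ is compact. The split monomorphism $\chi(N\otimes\cU_{L,n})\to\Psi_f(N)$ then has a section for large $(L,n)$, and so is an equivalence. This recovers the remaining assertion of \cite[1.7.7]{Pre23}, by the same argument as there.
\end{remark}

\section{Local monodromy for $J$-adic realizations}

The realization of $\cU$ is the regular representation of $G$, and by compactness a finite part of $\cU$ accounts for all nearby cycles of a given motive. These two observations give quasi-unipotence, even with integral coefficients. The use of compactness is taken from \cite[1.7.6]{Pre23}.

\subsection{The $J$-adic realization of the kernel}

\begin{noname}\label{no:real}
Call an ideal $J\subset\Lambda$ \emph{admissible} if $\Lambda/J$ is killed by a positive integer prime to $p$. Ayoub's realization functor $\R_J$ goes from the homotopy category of $\cD(X)$ to the derived category of \'etale sheaves of modules over the system $(\Lambda/J^s)_s$; see \cite[\S5, 6.9]{Ayo14}. It is triangulated and monoidal, commutes with inverse images, and commutes with $u_*$ and $u_!$ for quasi-projective $u$. The $s$-th term of $\R_JN$ is the complex of sheaves that corresponds to $N\otimes_\Lambda\Lambda/J^s$ under rigidity. In particular $\R_J$ kills rational motives, and $\R_J\iota^*$ is derived reduction modulo the powers of $J$. Since $K$ contains all roots of unity of order prime to $p$, we have $\R_J\one(1)\simeq\one$ over $\eta$.

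Every constructible motive with coefficients in $\Lambda_\Q$ is a direct summand of $M_\Q$ for a constructible $M$ with coefficients in $\Lambda$. Its realization is defined by tensoring morphism groups with $\Q$ and splitting idempotents \cite[\S9]{Ayo14}.
\end{noname}

\begin{noname}
Let $t\colon\Spec\bar K\to\eta$ and $\cB_J=t_*\one$. The group $G$ acts on the object $\cB_J$ by deck transformations. Let $\Psi^J_f$ be the classical nearby cycles functor. Base change and the projection formula for the normalization of $S$ in $\bar K$, which is integral over $S$, give the usual formula
\begin{equation}\label{eq:classical}
\Psi_f^J(\cF)=i^*j_*t_*t^*\cF=i^*j_*(\cF\otimes\cB_J).
\end{equation}
The Galois action on the left is induced by the action on $\cB_J$. If $p$ is invertible in $\Lambda$, then Proposition \ref{prop:kernel} and $\cB=\iota^*C(G)$ give
\begin{equation}\label{eq:realU}
\R_J\cU\simeq\R_J\cB\simeq\cB_J .
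\end{equation}
\end{noname}

\subsection{Quasi-unipotence}

\begin{thm}\label{thm:monodromy}
Let $f\colon X\to S$ be of finite type and $N\in\cD(X_\eta)$ constructible. There are an open subgroup $H\subset G$ and an integer $m\geq1$ such that $(\lambda-1)^m=0$ on $\Psi_f^J(\R_JN)$ for all $\lambda\in H$ and all admissible $J$.
\end{thm}

\begin{proof}
Inverting $p$ in $\Lambda$ does not change the realizations, so we may assume that $p$ is invertible. Like any colimit, $\cU$ is a filtered colimit of objects $E$ that are finite colimits of its terms $\hm(T_a)$. Then $\Psi_f(N)=\colim_E\chi(N\otimes E)$. This motive is compact by Theorem \ref{thm:Ayoub}(2) and (D2). So for some $E$ the map $\chi(N\otimes E)\to\chi(N\otimes\cU)$ has a section.

Put $\cF=\R_JN$. By \eqref{eq:realU} the map $E\to\cU$ realizes to a map $e\colon\R_JE\to\cB_J$, and by \eqref{eq:classical} the induced map
\[
i^*j_*(\cF\otimes\R_JE)\longrightarrow\Psi^J_f(\cF)
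\]
has a section. It therefore suffices to find $H$ and $m$, depending only on $E$, such that $(\lambda-1)^m\circ e=0$ for $\lambda\in H$. We show that $(\lambda-1)^m$ kills the whole group $\Hom(\R_JE,\cB_J)$.

By (D3), $E$ is an iterated extension of finitely many objects of the form $E'=\hm(\Spec F)(n)[k]$, with $F\subset\bar K$ finite over $K$. Let $m\geq1$ bound their number, and let $H$ be an open normal subgroup of $G$ that fixes all these fields $F$. By adjunction,
\[
\Hom(\R_JE',\cB_J)=\Hom(t^*\R_JE',\one)\simeq\bigoplus_{F\hookrightarrow\bar K}\Hom(\one[k],\one),
\]
and $G$ acts by permuting the $K$-embeddings $F\hookrightarrow\bar K$. So $H$ acts trivially. The long exact sequences of the extensions now show that $(\lambda-1)^m$ kills $\Hom(\R_JE,\cB_J)$ for $\lambda\in H$.
\end{proof}

\begin{noname}
The passage from nearby cycles to cohomology is classical, and we follow \cite[\S2.2]{Pre23}. The next corollary contains Theorem A: the strict henselization of an excellent henselian trait is excellent, and its Galois group is the inertia group.
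\end{noname}

\begin{cor}\label{cor:monodromy}
Let $Y$ be a separated $K$-scheme of finite type and $M$ a constructible motive on $Y$ with coefficients in $\Lambda$ or in $\Lambda_\Q$. There are an open subgroup $H\subset G$ and an integer $m\geq 1$ such that $(\lambda-1)^m=0$ on $R\Gamma(Y_{\bar K},\cF)$ and on $R\Gamma_c(Y_{\bar K},\cF)$ for all $\lambda\in H$, in each of the following cases:
\begin{enumerate}
\item $\cF=\R_JM$, for any admissible $J$;
\item $M$ has coefficients in $\Q$ and $\cF={}^p\mathcal H^k(\R_\ell M)$, for any $k\in\Z$ and any prime $\ell\neq p$.
\end{enumerate}
\end{cor}

\begin{proof}
The assertions pass to direct summands. By \ref{no:real} we may thus assume that $M$ is a constructible motive $M_0$ with coefficients in $\Lambda$, or its rationalization; in case (2), $\Lambda=\Z$. Choose a Nagata compactification $f\colon X\to S$ of $Y\to S$. After blowing up the complement of $Y$, the open immersion $u\colon Y\to X_\eta$ is affine. Proper base change gives $G$-equivariant equivalences
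\[
R\Gamma(Y_{\bar K},\cF)\simeq R\Gamma(X_\sigma,\Psi_f^Ju_*\cF),\qquad
R\Gamma_c(Y_{\bar K},\cF)\simeq R\Gamma(X_\sigma,\Psi_f^Ju_!\cF).
\]
By Theorem \ref{thm:monodromy} there are $H$ and $m$ that work for both $u_*M_0$ and $u_!M_0$. This proves (1). The functors $u_*$, $u_!$ and $\Psi^\ell_f$ are $t$-exact for the perverse $t$-structures of the varieties $Y$, $X_\eta$ and $X_\sigma$; see \cite[4.1.3, 4.4.2]{BBD} and \cite[\S4]{Ill94}. Applying ${}^p\mathcal H^k$ to the relation $(\lambda-1)^m=0$ on $\Psi^\ell_fu_*\R_\ell M$ and on $\Psi^\ell_fu_!\R_\ell M$ proves (2).
\end{proof}

\begin{remark}
Case (2) uses nothing about the perverse $t$-structure except the exactness of these three functors. So it applies unchanged to other adic coefficients for which that exactness is available, as in \cite[2.2.13]{Pre23}.
\end{remark}

\section{Universal local acyclicity and nearby cycles}

We first show that universal local acyclicity amounts to a K\"unneth formula for $j_*$ (Proposition \ref{prop:criterion}). This step does not involve nearby cycles. Theorem B then follows from Corollary \ref{cor:generation}. Throughout the section we fix $f\colon X\to S$ and $M\in\cD(X)$.

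\subsection{Universal local acyclicity over a trait}

\begin{noname}\label{no:ULA}
The pairs $(Y,N)$, with $g\colon Y\to S$ of finite type and $N\in\cD(Y)$, are the objects of the bicategory of cohomological correspondences. Its tensor product is $(Y,N)\otimes(X,M)=(Y\times X,N\boxtimes M)$. One calls $M$ \emph{universally locally acyclic} (ULA) with respect to $f$ if $(X,M)$ is dualizable.

This bicategory is closed. The internal Hom from $(Y,N)$ to $(X,M)$ is $(Y\times X,\iHom(p_1^*N,p_2^!M))$, where $p_1$ and $p_2$ are the projections. With $\Dual N=\iHom(N,g^!\one)$ there is thus a canonical map
\[
\delta(N)\colon\Dual N\boxtimes M\longrightarrow\iHom(p_1^*N,p_2^!M).
\]
The usual facts about dualizable objects in a closed category read as follows; see \cite[1.4, 2.8, 2.11]{LZ22}, whose proofs use only the formalism of the six functors.
\begin{enumerate}
\item[(U1)] $M$ is ULA if and only if $\delta(M)$ is an equivalence.
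\item[(U2)] If $M$ is ULA, then $N\boxtimes M\simeq\iHom(p_2^*\Dual M,p_1^!N)$ for all $(Y,N)$.
\end{enumerate}
\end{noname}

\begin{noname}
For $u\colon Z\to Y$ and $N\in\cD(Z)$ let
\[
\kappa_u(N)\colon u_*N\boxtimes M\longrightarrow(u\times1)_*(N\boxtimes M)
\]
be the K\"unneth map. It is the exchange map, obtained by passing to right adjoints, of the equivalence $(u\times1)^*(-\boxtimes M)\simeq u^*(-)\boxtimes M$. Likewise, for $N\in\cD(Y)$, the map $\delta(N)$ is the value at $\one_S$ of the exchange map of
\[
p_{2!}\bigl(p_1^*N\otimes(-\boxtimes M)\bigr)\simeq g_!(N\otimes-)\boxtimes M .
\]
Exchange maps are compatible with composition. Apply this to $(uv)^*=v^*u^*$ and, for $N\in\cD(Z)$, to $g_!(u_!N\otimes-)=(gu)_!(N\otimes-)\circ u^*$. We get
\begin{align}
\kappa_{uv}(N')&=(u\times1)_*\kappa_v(N')\circ\kappa_u(v_*N'),\label{eq:kappa}\\
\delta(u_!N)&=(u\times1)_*\delta(N)\circ\kappa_u(\Dual N).\label{eq:delta}
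\end{align}
\end{noname}

\begin{prop}\label{prop:criterion}
For constructible $M$ the following are equivalent:
\begin{enumerate}
\item $M$ is ULA with respect to $f$.
\item $\kappa_j(N)\colon j_*N\boxtimes M\to j_*(N\boxtimes j^*M)$ is an equivalence for all $Y$ and all $N\in\cD(Y_\eta)$.
\item $\kappa_u(N)$ is an equivalence for all $u\colon Z\to Y$ and all $N\in\cD(Z)$.
\end{enumerate}
\end{prop}

The equivalence of (1) and (3) is \cite[3.2.13]{Pre23}. We include a proof.

\begin{proof}
(1)$\Rightarrow$(2). The map $\kappa_j(N)$ is the unit $Q\to j_*j^*Q$ for $Q=j_*N\boxtimes M$. It is invertible because, by (U2) and base change,
\[
Q\simeq\iHom(p_2^*\Dual M,j_*p_1^!N)\simeq j_*\iHom(j^*p_2^*\Dual M,p_1^!N)
\]
lies in the essential image of $j_*$.

(2)$\Rightarrow$(3). By the sequence $i_*i^!N\to N\to j_*j^*N$ we may assume that $N=v_*N'$ with $v=i$ or $v=j$. Let $u'$ be the corresponding fiber of $u$, so that $uv=vu'$. The maps $\kappa_i$ are invertible since $i$ is proper, the maps $\kappa_j$ by assumption, and the maps $\kappa_{u'}$ by (D4). Formula \eqref{eq:kappa} for $vu'$ shows that $\kappa_{uv}(N')$ is invertible. The same formula for $uv$ then shows that $\kappa_u(v_*N')$ is invertible.

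(3)$\Rightarrow$(1). By (U1) it suffices to show that $\delta(N)$ is invertible for all $Y$ and all constructible $N\in\cD(Y)$. By \eqref{eq:delta} and the assumption, we may identify $\delta(u_!N)$ with $(u\times1)_*\delta(N)$ for every $u$.

If $Y$ is smooth over $S$ and $N$ is tensor invertible, then $\delta(N)$ is an equivalence by relative purity. For $Y$ smooth over $S$ and $u\colon Z\to Y$ smooth, this applies to $u^!\one(n)$ on $Z$, and gives the claim for $u_!u^!\one(n)$. So it holds for all constructible motives on a smooth $Y$. In general the claim is Zariski local on $Y$, and we may choose a closed immersion $u\colon Y\to\mathbb A^d_S$. Then $\delta(u_!N)$ is invertible and $(u\times1)_*$ is conservative.
\end{proof}

\subsection{Detecting universal local acyclicity with the kernel}

\begin{thm}\label{thm:ULA}
Let $\Lambda$ be any ring and $M\in\cD(X)$ constructible. Then $M$ is ULA with respect to $f$ if and only if $\alpha_M\colon i^*M\to\Psi_f(j^*M)$ is an equivalence.
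\end{thm}

\begin{proof}
Put $M_\eta=j^*M$. The map $\kappa_j(N)$ is always invertible on the generic fiber. So by Proposition \ref{prop:criterion}, $M$ is ULA if and only if
\[
\beta(N)=i^*\kappa_j(N)\colon\ \chi(N)\boxtimes i^*M\longrightarrow\chi(N\boxtimes M_\eta)
\]
is invertible for all $g\colon Y\to S$ and all $N\in\cD(Y_\eta)$. We must show that this holds if and only if $\alpha_M$ is invertible.

The sources and targets of $\alpha_M$ and $\beta(N)$ live over $\sigma$ and commute with colimits in $M$ and in $N$. By (D2), these maps do not change when $M$ and $N$ are replaced by $M[1/p]$ and $N[1/p]$. Motives with coefficients in $\Lambda[1/p]$ form the full subcategory of motives on which $p$ is invertible, and it is stable under tensor products, colimits, and inverse and direct images. We may therefore assume that $p$ is invertible in $\Lambda$.

Suppose that all $\beta(N)$ are invertible. Take $Y=S$. Naturality of $\beta$ with respect to $\one\to\cU$ gives $\alpha_M=\beta(\cU)\circ(\alpha_\one\boxtimes\id)$, and this is invertible by Theorem \ref{thm:Ayoub}(1). This direction is the argument of Jin and Yang \cite{JY}.

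Conversely, suppose that $\alpha_M$ is invertible, and fix $N\in\cD(Y_\eta)$. By naturality of $c$, the diagram
\[
\begin{tikzcd}[column sep=small]
\chi(N\otimes\cU)\boxtimes i^*M\arrow[d]\arrow[dr,"\beta(N\otimes\cU)"] & \\
\chi(N\otimes\cU)\boxtimes\chi(M_\eta)\arrow[r,"c"']\arrow[d] & \chi((N\boxtimes M_\eta)\otimes\cU)\arrow[d]\\
\chi(N\otimes\cU)\boxtimes\chi(M_\eta\otimes\cU)\arrow[r,"c"'] & \chi((N\boxtimes M_\eta)\otimes\cU\otimes\cU)
\end{tikzcd}
\]
commutes, where the two lower vertical maps are induced by $\one\to\cU$. The left column is $\id\boxtimes\alpha_M$. The right vertical map followed by the multiplication of $\cU$ is the identity. Hence Lemma \ref{lem:kernel} gives
\[
\beta(N\otimes\cU)=\mu\circ(\id\boxtimes\alpha_M),
\]
which is invertible by Theorem \ref{thm:Ayoub}(3).

The functor $E\mapsto\cofib\beta(N\otimes E)$ on $\cD(\eta)$ preserves colimits by (D1) and commutes with Tate twists. We have just seen that it kills $\cU$. By Corollary \ref{cor:generation} it kills $\one$. Thus $\beta(N)$ is invertible.
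\end{proof}

\end{document}
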